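# Relational Semantics by Value Is Undecidable on Finite Normal Forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrhard's relational model, usually presented via multi types, is a standard semantics of the call-by-value λ-calculus. Its theory has twice been conjectured to be a comparison of normal forms: of Böhm trees by Kerinec, Manzonetto, and Pagani, and via a normal form similarity by Accattoli, Lancelot, and Faggian. We show that no description of this kind exists. Equality and inclusion in the model are both $\Pi^0_1$-complete on *finite normal forms*, the terms built from irreducible calls and the undefined value $\bot$. In particular, the theory has no effective axiomatization even on these terms. Two separation theorems delimit the result. Without $\bot$, the theory is generated by commuting lets and $\eta_v$. In simply typed call-by-name, relational semantics is injective on finite Böhm trees, even with $\bot$ and a one-point ground type. The latter theorem settles a problem of Blondeau-Patissier and Clairambault on innocent strategies.

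## 1 Introduction

A model of the λ-calculus is well understood when one can tell, by looking at two programs, whether it equates them. In call-by-name (CbN), the answer for the main relational models is given by Böhm trees, compared up to some form of $\eta$ [BMR18]. This paper studies the same question in call-by-value (CbV).

**The Type Preorder.** Ehrhard's CbV model [Ehr12] interprets a term as the set of its typings in a system of multi types. Inclusion of interpretations is the *type preorder* $\precsim_{type}$, and equality is *type equivalence* $\simeq_{type}$. Kerinec, Manzonetto, and Pagani conjectured that type equivalence is equality of CbV Böhm trees [KMP20].

Accattoli, Lancelot, and Faggian refuted that conjecture [ALF23]. They showed that $\precsim_{type}$ contains $\eta_v$ and two incomparable normal form (nf) similarities, namely Lassen's enf similarity [Las05] and their own net similarity. They conjectured in turn that $\precsim_{type}$ is the join of these. Should that fail, they asked for any presentation of it as a nf-similarity. They also asked for an axiomatization of $\simeq_{type}$ and for a separation theorem.

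**Main Result.** On arbitrary terms, $\simeq_{type}$ is undecidable simply because termination is. The real test for a structural description is given by *finite normal forms*, where nothing is left to compute and divergence appears only as the explicit value $\bot=\lambda x.\Omega$. These are finite CbV Böhm trees, and comparing their structure takes finitely many steps. We prove the following.

> *Type equivalence and the type preorder are $\Pi^0_1$-complete on finite normal forms.*

Thus no choice of effective structural clauses, and no recursively enumerable set of axioms, captures the model. The conjecture of [ALF23] also fails in its literal form, as we show by explicit examples.

**Forgetting Who Made a Call.** A typing records the calls made to each variable and the number of times each argument is run. It does not record which function body made which call. Two different terms can therefore produce the same typing by distributing the calls differently. We use this freedom to encode Hilbert's tenth problem in the preorder.

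**From Inclusion to Equality.** In a language with sums, $t\precsim u$ reduces to $t+u\simeq u$. The pure calculus has no sums, and in simply typed CbN no such reduction is possible, since there equality turns out to be syntactic. In CbV, however, shared results of calls form graphs. We exhibit two graphs that the model distinguishes when taken singly, but not when taken in pairs with matching multiplicities. We then build a context where such a pair can always be found, provided that a given inclusion holds.

**Two Separation Theorems.** Both $\bot$ and CbV are needed. A finite normal form without $\bot$ is below another finite normal form only if the two are equal up to commuting lets and $\eta_v$. This gives the requested axiomatization for such terms. In simply typed CbN, distinct finite Böhm trees always have distinct interpretations. The results on finite normal forms are collected below.

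| | without $\bot$ | with $\bot$ |
|---|---|---|
| CbV type preorder | commuting lets and $\eta_v$ (Thm. 7.1) | $\Pi^0_1$-complete (Thm. 4.4) |
| CbV type equivalence | commuting lets and $\eta_v$ (Thm. 7.1) | $\Pi^0_1$-complete (Thm. 5.5) |
| Simply typed CbN equality | syntactic [BC21] | syntactic (Thm. 8.1) |

**Related Work.** De Carvalho proved that relational semantics with atoms is injective on MELL proof nets [dC16, dC18]. Our Sect. 7 adapts his method of giving boxes very different numbers of copies. It differs in using only one inclusion, using no atoms, and allowing $\bot$ on one side.

Blondeau-Patissier and Clairambault proved that total finite innocent strategies are determined by their positions [BC21]. They gave a counterexample with infinite partial strategies, based on a redistribution of calls, and left the finite partial case open. We solve it in Sect. 8. With infinitely many points at ground type, injectivity was proved by Tsukada and Ong [TO16], whose tags are akin to the colours of Sect. 6. For a recent operational account of a CbN relational preorder, see [LMMV26].

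Hilbert's tenth problem is the source of undecidability for bag containment of unions of conjunctive queries [IR95] and for tropical automata [Kro94]. Simulating a union by padding, as in Theorem 4.4, recalls the proof for inclusion of pattern languages [JSSY95]. We know of no precedent for the construction of Sect. 5.

**Proofs.** Sects. 2–5 prove the main result from Matiyasevich's theorem and the untypability of $\Omega$ alone. Later sections state the further results they use.

## 2 Preliminaries

**Terms.** We use the syntax of the value substitution calculus [AP12], writing explicit substitutions as lets:
$$t,u ::= v \mid tu \mid \mathsf{let}\ x=u\ \mathsf{in}\ t \qquad\qquad v ::= x\mid\lambda x.t$$
We set $\Omega:=(\lambda x.xx)(\lambda x.xx)$ and $\bot:=\lambda x.\Omega$.

**Multi Types.** Linear types are $L::=M\multimap N$, and multi types $M,N::=[L_1,\dots,L_n]$ are finite multisets, with $n\ge0$. A typing context $\Gamma$ maps variables to multi types, almost all of them empty. Contexts are added pointwise, and $\mathbf 0$ is the empty one. The rules are:
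$$\frac{}{x:[L]\vdash x:L}\,\mathsf{ax}\qquad
\frac{\Gamma,x:M\vdash t:N}{\Gamma\vdash\lambda x.t:M\multimap N}\,\lambda\qquad
\frac{(\Gamma_i\vdash v:L_i)_{1\le i\le n}}{\sum_i\Gamma_i\vdash v:[L_1,\dots,L_n]}\,\mathsf{many}$$
$$\frac{\Gamma\vdash t:[M\multimap N]\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash tu:N}\,@\qquad
\frac{\Gamma,x:M\vdash t:N\quad\Delta\vdash u:M}{\Gamma+\Delta\vdash\mathsf{let}\ x=u\ \mathsf{in}\ t:N}\,\mathsf{es}$$
The premises of $\mathsf{many}$ are called the *copies* of $v$. A let has the same typings as $(\lambda x.t)u$, so our results also hold for ordinary λ-terms.

A term is typable if and only if its weak evaluation in the value substitution calculus terminates [AG22]. Hence $\Omega$ is untypable, and the only typing of $\bot$ is $\mathbf 0\vdash\bot:[\,]$.

We write $t\precsim_{type}u$ if $\Gamma\vdash t:M$ implies $\Gamma\vdash u:M$ for all $\Gamma$ and $M$, and $t\simeq_{type}u$ if this holds in both directions.

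**Definition 2.1 (Finite normal forms).** Finite normal forms $a$ and normal values $w$ are given by
$$a,b::=w\mid\mathsf{let}\ z=x\,w\ \mathsf{in}\ a\qquad\qquad w::=x\mid\lambda x.a\mid\bot$$
Each binding $z=x\,w$ is a *call*, and the value after the last let is the *returned value*. A finite normal form is *total* if $\bot$ does not occur in it.

**Proposition 2.2 (Upper bound).** *On finite normal forms, $\precsim_{type}$ and $\simeq_{type}$ are $\Pi^0_1$.*

*Proof.* It suffices to decide $\Gamma\vdash a:M$, which we do by recursion on $a$. Variables and $\bot$ are immediate. For an abstraction, try all ways of splitting $\Gamma$ among the arrows of $M$. For a call to $x$, try all arrows of $\Gamma(x)$ and all ways of splitting the rest of $\Gamma$ between the argument and the body. There are finitely many choices. ∎

## 3 Commands and Their Typings

Our reductions use a small class of finite normal forms whose typings are easy to compute.

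**Commands.** Let $\mathsf{skip}:=\bot$. The *thunk* $\langle t\rangle$ is $\lambda d.t$ with $d$ fresh, so that $\bot=\langle\Omega\rangle$. *Commands* are given by
$$P,Q::=\mathsf{skip}\mid\mathsf{let}\ z=x\langle P\rangle\ \mathsf{in}\ Q\mid\mathsf{let}\ z=x\bot\ \mathsf{in}\ Q.$$
When used as a command, $x\,w$ abbreviates $\mathsf{let}\ z=x\,w\ \mathsf{in}\ \mathsf{skip}$. The sequence $P;Q$ is obtained by replacing the final $\mathsf{skip}$ of $P$ with $Q$, without capture. We write $P^n$ for $P;\dots;P$ with $n$ components, and $P^0:=\mathsf{skip}$.

A command can only have type $[\,]$. We therefore set $\llbracket P\rrbracket:=\{\Gamma\mid\Gamma\vdash P:[\,]\}$, and $\llbracket\Omega\rrbracket:=\emptyset$. Then $P\precsim_{type}Q$ if and only if $\llbracket P\rrbracket\subseteq\llbracket Q\rrbracket$.

Sets of contexts are added elementwise. We write $m\mathcal S$ for $\mathcal S+\dots+\mathcal S$ with $m$ summands, where $0\mathcal S:=\{\mathbf 0\}$ even if $\mathcal S$ is empty. The *numeral* $\underline m$ is the multi type made of $m$ occurrences of $[\,]\multimap[\,]$.

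**Lemma 3.1 (Typings of commands).**

1. Sequences: *$\llbracket\mathsf{skip}\rrbracket=\{\mathbf 0\}$ and $\llbracket P;Q\rrbracket=\llbracket P\rrbracket+\llbracket Q\rrbracket$.*
2. Calls: *if $P$ is a command or $\Omega$, then $\llbracket\mathsf{let}\ z=x\langle P\rangle\ \mathsf{in}\ Q\rrbracket$ consists of the contexts*
$$x:[\underline m\multimap N]+\Gamma+\Delta\qquad\text{with } m\in\mathbb N,\quad \Gamma\in m\llbracket P\rrbracket,\quad (\Delta,z:N)\in\llbracket Q\rrbracket .$$

*Proof.* A thunk ignores its parameter, and its body can only have type $[\,]$. So its typings are the $\Gamma\vdash\langle P\rangle:\underline m$ with $\Gamma\in m\llbracket P\rrbracket$. Point 2 follows by rules $@$ and $\mathsf{es}$. Point 1 follows by induction on $P$. ∎

**Null Typings.** Let $P^\circ$ be $P$ with every outermost thunk replaced by $\bot$. By Lemma 3.1, $\llbracket P^\circ\rrbracket$ has exactly one element, and it belongs to $\llbracket P\rrbracket$. We call it the *null typing* of $P$.

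**Example 3.2 (Moving a call).** Let
$$t_0:=x\langle x\bot\rangle;\,x\langle x\bot\rangle\qquad\qquad u_0:=x\langle x\langle x\bot\rangle\rangle;\,x\bot .$$
Then $t_0\precsim_{type}u_0$. Indeed, write $\mu_m$ for $x:[\underline m\multimap\underline0]$. The typings of $t_0$ are the contexts $\mu_m+\mu_n+(m+n)\mu_0$. If $m=n=0$, this is the null typing of $u_0$. Otherwise, say $m\ge1$. Take $m$ copies of the outer thunk of $u_0$. Give $n$ copies to the inner thunk in one of them, and none in the others. The result is $\mu_m+\mu_n+(m-1)\mu_0+n\mu_0+\mu_0$, as required.

## 4 The Type Preorder Is Undecidable

**Systems.** A *system* has unknowns $p_c,q_c,r_c$ ranging over $\mathbb N$, for $c=1,\dots,k$. It consists of the equations $r_c=p_cq_c$ and of finitely many affine equations with integer coefficients. Every Diophantine equation over $\mathbb N$ can be turned into a system, using one index $c$ for each unknown and one for each product. By Matiyasevich's theorem [Mat93], the set of unsolvable systems is $\Pi^0_1$-complete. We fix a system with $k\ge1$.

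**Layouts.** We first replace products by sums. A *layout* $\Lambda$ gives, for each $c$, natural numbers $p_c,q_c$ and a sequence $s_{c,0},\dots,s_{c,p_c}$ of natural numbers. It determines
$$s_c:=s_{c,0},\qquad r_c:=s_{c,1}+\dots+s_{c,p_c},\qquad|\Lambda|:=1+\sum_c(p_c+q_c+r_c+s_c).$$
A *permutation* of $\Lambda$ is a layout obtained by reordering each of the sequences. This does not change $|\Lambda|$.

Consider the affine equations of the system together with the equations $s_c-q_c=0$. For each of them, written $E=0$, take the two affine forms $E-1$ and $-E-1$. Let $\ell_1,\dots,\ell_n$ be all these forms. A layout $\Lambda$ violates one of these equations exactly when $\ell_j(\Lambda)\ge0$ for some $j$.

**Lemma 4.1 (Errors).** *The system is unsolvable if and only if every layout has a permutation $\Lambda'$ such that $\ell_j(\Lambda')\ge0$ for some $j$.*

*Proof.* A solution gives a layout with $s_{c,i}=q_c$ for all $c$ and $i$. This layout is its only permutation and violates no equation. Conversely, suppose that no permutation of $\Lambda$ violates an equation. Any $s_{c,i}$ can be moved to the first position, so $s_{c,i}=q_c$ for all $i$. Then $r_c=p_cq_c$, and $\Lambda$ gives a solution. ∎

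**Channels.** For $i\in\mathbb N$, let
$$\mathsf{on}_i(P):=\mathsf{let}\ z=x\langle P\rangle\ \mathsf{in}\ (z\bot)^i .$$
Write $(i,m)$ for the context $x:[\underline m\multimap\underline i]$. Lemma 3.1 gives $\llbracket\mathsf{on}_i(P)\rrbracket=\bigcup_m\big((i,m)+m\llbracket P\rrbracket\big)$.

Choose pairwise distinct positive integers $\mathsf p_c,\mathsf q_c,\mathsf s_c$. The *skeleton* of a layout is
$$\mathrm{sk}(\Lambda):=\sum_c\Big((\mathsf p_c,p_c)+(\mathsf q_c,q_c)+\sum_{i=0}^{p_c}(\mathsf s_c,s_{c,i})\Big).$$
Two layouts have the same skeleton exactly when one is a permutation of the other.

**Evaluating Affine Forms.** Let $K$ bound the absolute values of all coefficients and constant terms of the $\ell_j$. For an integer $\kappa$ with $|\kappa|\le K$, let
$$T_\kappa:=\mathsf{on}_0(\mathsf{skip})^{K+\kappa};\ \mathsf{on}_0(\Omega)^{K-\kappa}.$$
Its typings are the sums of $2K$ contexts $(0,m)$, at most $K+\kappa$ of which have $m\neq0$. Given a form $\ell=\kappa+\sum_c(\alpha_cp_c+\beta_cq_c+\gamma_cr_c+\delta_cs_c)$ with coefficients bounded by $K$, let
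$$S_\ell:=T_\kappa;R_1;\dots;R_k,\qquad R_c:=\mathsf{on}_{\mathsf q_c}(T_{\beta_c});\ \mathsf{on}_{\mathsf s_c}(T_{\delta_c});\ \mathsf{on}_{\mathsf p_c}\big(T_{\alpha_c};\mathsf{on}_{\mathsf s_c}(T_{\gamma_c})\big).$$
We write $S_0$ for the command of the zero form. Note that $S_\ell^\circ=S_0^\circ$ for all $\ell$.

**Lemma 4.2 (Typings of $S_\ell$).** *The elements of $\llbracket S_\ell\rrbracket$ are the contexts*
$$\mathrm{sk}(\Lambda)+\sum_{i=1}^{2K|\Lambda|}(0,m_i)$$
*where $\Lambda$ is a layout and at most $K|\Lambda|+\ell(\Lambda)$ of the $m_i$ are non-zero.*

*Proof.* In a typing of $R_c$, call $q_c$, $s_{c,0}$, and $p_c$ the numbers of copies of its three outer thunks. Call $s_{c,i}$ the number of copies of the inner thunk $\langle T_{\gamma_c}\rangle$ in the $i$-th copy of the third. These numbers form an arbitrary layout $\Lambda$, and the corresponding calls contribute $\mathrm{sk}(\Lambda)$.

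It remains to type $T_\kappa$ once, and $T_{\alpha_c},T_{\beta_c},T_{\gamma_c},T_{\delta_c}$ respectively $p_c,q_c,r_c,s_c$ times. These are $|\Lambda|$ commands, and their indices add up to $\ell(\Lambda)$. ∎

**Lemma 4.3 (Covering).** *The system is unsolvable if and only if $\llbracket S_0\rrbracket\subseteq\bigcup_j\llbracket S_{\ell_j}\rrbracket$.*

*Proof.* Let the system be unsolvable, and take a typing of $S_0$ with layout $\Lambda$. Lemma 4.1 gives a permutation $\Lambda'$ with $\ell_j(\Lambda')\ge0$. By Lemma 4.2, the same context types $S_{\ell_j}$ with layout $\Lambda'$.

Conversely, assume the inclusion. Given $\Lambda$, take a typing of $S_0$ with layout $\Lambda$ and exactly $K|\Lambda|$ non-zero $m_i$. It types some $S_{\ell_j}$, with a layout $\Lambda'$ having the same skeleton. So $\Lambda'$ is a permutation of $\Lambda$, and $\ell_j(\Lambda')\ge0$. We conclude by Lemma 4.1. ∎

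**Theorem 4.4 (Undecidability of the type preorder).** *From a system one can compute commands $A$ and $B$, with $y$ as their only free variable and with $A^\circ=B^\circ$, such that $A\precsim_{type}B$ if and only if the system is unsolvable. Hence $\precsim_{type}$ is $\Pi^0_1$-complete on finite normal forms.*

*Proof.* Let $\mathsf{pack}(P):=\mathsf{let}\ x=y\bot\ \mathsf{in}\ P$. When $x$ is the only free variable of $P$, its typings are the contexts $y:[\underline0\multimap N]$ with $(x:N)\in\llbracket P\rrbracket$. Set
$$A:=\mathsf{pack}(S_0);\mathsf{pack}(S_0^\circ)^{n-1}\qquad\qquad B:=\mathsf{pack}(S_{\ell_1});\dots;\mathsf{pack}(S_{\ell_n}).$$
A typing of $A$ amounts to a multiset made of one typing of $S_0$ and $n-1$ null typings. If the former types $S_{\ell_j}$, we give it to the $j$-th component of $B$ and give the null typings to the others. Conversely, if the multiset types $B$, then each of its elements types some $S_{\ell_j}$. So $A\precsim_{type}B$ is equivalent to the inclusion of Lemma 4.3. ∎

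## 5 From the Preorder to the Equivalence

In this section, $A$ and $B$ are any commands with no free variable other than $y$ and with $A^\circ=B^\circ$. We identify their typings with the multi types given to $y$, and write $N_0$ for their common null typing. We build commands that are type equivalent exactly when $A\precsim_{type}B$.

**Two Graphs.** Let $C$ be $A$ or $B$, and let $P$ be a command with free variables among $e$ and $f$. An *edge* between $z_i$ and $z_j$ is the command
$$E_{ij}:=\mathsf{let}\ y=f\langle z_i\bot;\,z_j\bot;\,P\rangle\ \mathsf{in}\ C.$$
Let $\mathsf{new}$ stand for the four bindings $\mathsf{let}\ z_1=e\bot\ \mathsf{in}\cdots\mathsf{let}\ z_4=e\bot\ \mathsf{in}$. We define a square and a pair of double edges:
$$G_C[P]:=\mathsf{new}\ (E_{12};E_{23};E_{34};E_{41})\qquad\qquad H_C[P]:=\mathsf{new}\ (E_{12};E_{12};E_{34};E_{34}).$$

**Loads.** A *$C$-load* is a tuple $\xi=(\xi_1,\dots,\xi_4)$ of pairs $\xi_i=(m_i,N_i)$ with $m_i\in\mathbb N$ and $N_i\in\llbracket C\rrbracket$. Its *profile* is $(m_1,\dots,m_4)$ and its *weight* is $|\xi|:=\sum_im_i$. Writing $\varepsilon(n)$ for $e:[\underline0\multimap\underline n]$, we set
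$$\begin{aligned}
g(\xi)&:=\textstyle\sum_i f:[\underline{m_i}\multimap N_i]+\varepsilon(m_1+m_2)+\varepsilon(m_2+m_3)+\varepsilon(m_3+m_4)+\varepsilon(m_4+m_1),\\
h(\xi)&:=\textstyle\sum_i f:[\underline{m_i}\multimap N_i]+2\,\varepsilon(m_1+m_2)+2\,\varepsilon(m_3+m_4).
\end{aligned}$$
The *null load* has all four pairs equal to $(0,N_0)$. Both $g$ and $h$ send it to the same context, which we call $\nu$.

**Lemma 5.1 (Typings of the graphs).** *With $\xi$ ranging over $C$-loads,*
$$\llbracket G_C[P]\rrbracket=\bigcup_\xi\big(g(\xi)+|\xi|\llbracket P\rrbracket\big)\qquad\qquad\llbracket H_C[P]\rrbracket=\bigcup_\xi\big(h(\xi)+|\xi|\llbracket P\rrbracket\big).$$

*Proof.* By Lemma 3.1, if the thunk of the $i$-th edge has $m_i$ copies, the edge contributes $f:[\underline{m_i}\multimap N_i]$ and $m_i$ typings of $P$. It also adds $\underline{m_i}$ to the type of each endpoint. A vertex of type $\underline n$ contributes $\varepsilon(n)$. ∎

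The next lemma is the source of the unexpected equations.

**Lemma 5.2 (Twins).** *Let $\xi$ and $\xi'$ be $C$-loads with the same profile. Then*
$$\begin{aligned}
g(\xi)+g(\xi')&=h(\xi_1,\xi_2,\xi_3,\xi_4)+h(\xi'_2,\xi'_3,\xi'_4,\xi'_1),\\
h(\xi)+h(\xi')&=g(\xi_1,\xi_2,\xi'_1,\xi'_2)+g(\xi_3,\xi_4,\xi'_3,\xi'_4).
\end{aligned}$$
*In each equation, the two sides have the same total weight.*

*Proof.* The same eight pairs occur on both sides, so the types of $f$ and the total weights agree. In the first equation, each of the four cyclic sums $m_i+m_{i+1}$ is contributed twice on each side. In the second, $m_1+m_2$ and $m_3+m_4$ are each contributed four times on each side. ∎

**The Absorbing Context.** Let $Z:=G_A[\mathsf{skip}]^\circ$, whose only typing is $\nu$. Define
$$U_0:=Z^4,\qquad X:=G_A[U_0],\qquad Y:=H_A[U_0],$$
$$W_{k+1}:=G_B[U_k];H_B[U_k],\qquad U_{k+1}:=X;Y;W_{k+1}.$$
The two commands that we compare are
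$$\mathbf a:=X;X;W_5\qquad\qquad\mathbf b:=Y;Y;W_5 .$$
By Lemma 5.1, the typings of $X$ and $Y$ are respectively $\hat g(\xi):=g(\xi)+4|\xi|\nu$ and $\hat h(\xi):=h(\xi)+4|\xi|\nu$, for $\xi$ an $A$-load.

**Presentations.** A *presentation* for $\mathbf a$ is a finite tree of the following kind.

- The root has rank 5, and the children of a node of rank $k$ have rank $k-1$.
- A node of rank 0 is a leaf and contributes $4\nu$.
- A node of positive rank has four *places*. Their sorts are $X,X,G,H$ at the root and $X,Y,G,H$ elsewhere.
- A place of sort $X$ or $Y$ holds an $A$-load $\xi$, and contributes $\hat g(\xi)$ or $\hat h(\xi)$ respectively.
- A place of sort $G$ or $H$ holds a $B$-load $\xi$, contributes $g(\xi)$ or $h(\xi)$ respectively, and gives its node $|\xi|$ children.

The *value* of a presentation is the sum of all contributions. By Lemmas 3.1 and 5.1, $\llbracket\mathbf a\rrbracket$ is the set of values of presentations. The same holds for $\mathbf b$, with sorts $Y,Y,G,H$ at the root.

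A node is *null* if it has rank 0 or holds four null loads. A null node has no children and contributes $4\nu$. Note also that permuting loads among the $X$-places gives another presentation with the same value.

**Lemma 5.3 (Finding twins).** *If $\llbracket A\rrbracket\subseteq\llbracket B\rrbracket$, then every $\Gamma\in\llbracket\mathbf a\rrbracket$ has a presentation in which two $X$-places hold loads with the same profile.*

*Proof.* Take any presentation of $\Gamma$. Let $\xi$ be a load of maximal weight $s$ among those in $X$-places. There are two cases.

1. *Every node of rank at least 2 has a load of weight at least $s$ in its $G$-place.* Then there are at least $s^j$ nodes of rank $5-j$, for $1\le j\le4$. So there are at least $2+s+s^2+s^3+s^4$ places of sort $X$. The number of profiles of weight at most $s$ is $\binom{s+4}4$, and for all $s\in\mathbb N$,
$$24\Big(2+s+s^2+s^3+s^4-\tbinom{s+4}{4}\Big)=23s^4+14s^3-11s^2-26s+24>0.$$
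Hence two $X$-places have the same profile.

2. *Some node of rank at least 2 has a load $\zeta$ with $|\zeta|<s$ in its $G$-place.* By hypothesis $\xi$ is also a $B$-load. Move $\xi$ to that $G$-place, and put the null load in the $X$-place it leaves.

   The node keeps its old children and needs $s-|\zeta|\ge1$ new ones, of rank at least 1. The first new child holds $\zeta$ in its $G$-place and null loads elsewhere, and has $|\zeta|$ null children. The other new children are null.

   The modified parts used to contribute $\hat g(\xi)+g(\zeta)=g(\xi)+g(\zeta)+4s\nu$. They now contribute
$$\nu+g(\xi)+\big(g(\zeta)+3\nu+4|\zeta|\nu\big)+4(s-|\zeta|-1)\nu,$$
which is the same context. In the new presentation, the vacated $X$-place and the $X$-place of the first new child both hold the null load. ∎

**Proposition 5.4 (Absorption).** *$\mathbf a\simeq_{type}\mathbf b$ if and only if $A\precsim_{type}B$.*

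*Proof.*

- *Direction $\Leftarrow$.* Let $\Gamma\in\llbracket\mathbf a\rrbracket$. By Lemma 5.3 and a permutation of loads, $\Gamma$ has a presentation whose two root $X$-places hold loads $\xi,\xi'$ with the same profile. Lemma 5.2 gives $A$-loads $\eta,\eta'$ with $\hat g(\xi)+\hat g(\xi')=\hat h(\eta)+\hat h(\eta')$. Putting them in the root $Y$-places, and keeping the rest of the tree, presents $\Gamma$ as a typing of $\mathbf b$.

  For the other inclusion, exchange $X,G,g$ with $Y,H,h$ in Lemma 5.3 and its proof, and use the second equation of Lemma 5.2.

- *Direction $\Rightarrow$.* Suppose that $N\in\llbracket A\rrbracket\setminus\llbracket B\rrbracket$. Let $\xi:=((1,N),(1,N),(0,N_0),(0,N_0))$ and $\Gamma:=\hat g(\xi)+3\nu$, which is a typing of $\mathbf a$. The only arrows in $\Gamma(f)$ are $\underline1\multimap N$ and $\underline0\multimap N_0$.

  Since $N\notin\llbracket B\rrbracket$, a presentation of $\Gamma$ for $\mathbf b$ must have null loads in the $G$-place and the $H$-place of its root. So the root has no children, and $\Gamma=\hat h(\eta)+\hat h(\eta')+2\nu$ for some $\eta,\eta'$. Then every arrow of $\Gamma(e)$ has even multiplicity. But $\underline0\multimap\underline2$ occurs exactly once in $\Gamma(e)$. Hence $\Gamma\notin\llbracket\mathbf b\rrbracket$. ∎

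Theorem 4.4 and Propositions 5.4 and 2.2 now give our main result.

**Theorem 5.5 (Undecidability of type equivalence).** *Type equivalence is $\Pi^0_1$-complete on finite normal forms.*

**Robustness.** The terms can be taken closed, since abstraction preserves and reflects $\precsim_{type}$. Commands never pass or return a variable, so Lemma 3.1 is unchanged if ground types are added. Both theorems therefore hold also for the variants of the model with atoms. Finally, all the commands we built are simply typable if $\Omega$ is read as a constant available at every type.

## 6 Consequences for Normal Form Bisimulations

**Corollary 6.1 (No effective presentation).** *Let $\mathcal R$ be a relation on terms whose restriction to finite normal forms is recursively enumerable. Then $\mathcal R$ differs from both $\precsim_{type}$ and $\simeq_{type}$ on infinitely many pairs of finite normal forms.*

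*Proof.* Otherwise a $\Pi^0_1$-complete set would be recursively enumerable. ∎

The corollary covers every effective proof system. It also covers every nf-(bi)similarity whose clauses effectively reduce a comparison of finite normal forms to finitely many smaller ones. This is the format of enf and net similarities, and of Böhm tree equality up to commuting lets and $\eta_v$. It does not cover games that may go on forever on finite terms, such as the one of Koutavas, Lin, and Tzevelekos for PCF [KLT23].

**The Conjectured Join.** Let $\precsim_{sup}$ be the least compatible preorder containing enf similarity, net similarity, and both directions of $\eta_v$ and of Moggi's left identity law $(\lambda x.x)t\equiv t$. Read literally, the conjecture of [ALF23] says that $\precsim_{sup}$ is $\precsim_{type}$. Since a chain of similarities may pass through arbitrary terms, this reading needs a separate argument.

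We refine the type system with *colours* $c\in\{0,1\}$. Arrows become $M\multimap_cN$. Judgements with a multi type carry a colour, while those with a linear type do not. The rules change as follows.

- Rule $\lambda$ turns a premise of colour $c$ into an arrow of colour $c$.
- Rule $\mathsf{many}$ concludes in either colour.
- In $@$ and $\mathsf{es}$, premises and conclusion have the same colour. In $@$, this is also the colour of the arrow.

Let $\precsim_{col}$ be inclusion of coloured typings. It is a compatible preorder, because the rules are syntax directed.

**Lemma 6.2 (Colours).** *If $t\precsim_{sup}u$ then $t\precsim_{col}u$.*

*Proof.* Left identity and $\eta_v$ follow directly from the rules. The inclusions of enf and net similarities in $\precsim_{type}$ are proved in [ALF23, Sect. 12] by induction on the size of derivations. One reduces the typed term to normal form and splits its derivation along the relevant clause of the simulation. One then transfers the pieces by the i.h., reassembles them, and applies subject expansion.

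Erasing colours shows that coloured typable terms terminate. It remains to check that each rearrangement of derivations respects colours, in both directions.

- Outside abstractions, all judgements with a multi type have the colour of the conclusion. This covers structural equivalence, the splitting of applications and lets, and the splitting of an enf $E\langle xv\rangle$, with $E$ a left evaluation context, into $v$ and $E\langle z\rangle$.
- The copies of the body of an abstraction are transferred separately, each in its own colour.
- In a redex, the body has the colour of the arrow, which is that of the application.
- Substituting a value replaces axioms by derivations of linear judgements, and these judgements have no colour. ∎

**Theorem 6.3 (The conjecture fails).**

1. Preorder: *$t_0\precsim_{type}u_0$, but not $t_0\precsim_{sup}u_0$.*
2. Equivalence: *for $A=B=\mathsf{skip}$ we have $\mathbf a\simeq_{type}\mathbf b$, but not $\mathbf a\precsim_{sup}\mathbf b$.*

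*Proof.* The positive claims are Example 3.2 and Proposition 5.4. For the negative ones we use Lemma 6.2.

1. Type $t_0$ in colour 0, with one copy of colour 1 for each of its two outer thunks. The type of $x$ does not contain $[\,]\multimap_0[\,]$, which the last call of $u_0$ requires.

2. Type $\mathbf a$ in colour 0, with all copies of thunks in colour 1. Use the profiles $(1,2,4,8)$ and $(16,32,64,128)$ in the root $X$-places, and null loads in the other two places. The type of $e$ then has eight arrows of colour 0 with multiplicity one.

   Every thunk of $\mathbf b$ other than $\bot$ is an argument of $f$. So in a derivation for $\mathbf b$ with the same conclusion, all copies of thunks have colour 1. The arrows of colour 0 in the type of $e$ thus come from the four graphs at the root. Only one of these is a square, so at most four such arrows have odd multiplicity, a contradiction. ∎

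## 7 Separation for Total Normal Forms

Let $\approx$ be the least congruence on finite normal forms that swaps adjacent independent lets and contains $\eta_v$, in the form
$$x\approx\lambda y.\,\mathsf{let}\ z=xy\ \mathsf{in}\ z\qquad\text{for $x$ used as an argument or as a returned value.}$$
Both laws preserve typings, the second because every linear type is an arrow.

**Theorem 7.1 (Separation).** *Let $a$ and $b$ be finite normal forms, with $a$ total. Then $a\precsim_{type}b$, $a\simeq_{type}b$, and $a\approx b$ are equivalent, and decidable.*

In the rest of the section we assume $a\precsim_{type}b$, with $a$ total, and prove $a\approx b$.

**Long Forms.** We assign *levels* to variables and to occurrences of normal values.

- Free variables and the returned value of the whole term have level 0.
- In a call $z=x\,w$, the levels of $z$ and of the occurrence $w$ are one more than that of $x$.
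- The parameter and the returned value of an abstraction of level $l$ have level $l+1$.

Fix $D$ above the levels of all abstractions of $a$ and $b$, including $\bot$. Repeatedly $\eta_v$-expand the variables that occur as values at a level below $D$. Expanding an occurrence at level $l$ of a variable of level $k$ creates two occurrences, and for both the quantity $\min(k,l)$ has grown by one. So the process stops. We may thus assume that, in both terms, *an occurrence of a normal value is an abstraction if and only if its level is below $D$*.

**Judgements as Forests.** We view a judgement $\Gamma\vdash M$ as a forest of types. The root $M$ is positive and the roots $\Gamma(x)$ are negative. Polarity is inherited downwards, except that it flips in the source of an arrow. The *depth* of a node is the number of arrows above it.

**Lemma 7.2 (Anatomy of a typing).** *The conclusion of a derivation for a finite normal form consists of the following pairwise disjoint parts.*

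1. *A positive multi type node for each typed instance of a normal value, at depth equal to its level.*
2. *A negative multi type node for each free variable and each typed instance of a binder.*
3. *A positive arrow node for each rule $\lambda$, and a negative one for each rule $@$.*
4. *For each axiom on a variable used as a value, two whole copies of its linear type, of opposite polarities.*

*The same holds if ground types are added.*

*Proof.* By induction on the term. A variable used as a value gives parts 1, 2, and 4. Each copy of an abstraction places the trees of its parameter and returned value under a new positive arrow. A call $z=x\,w$ places the trees of $w$ and $z$ under a new negative arrow in the type of $x$. These last two steps match the definition of levels. ∎

**Diagrams.** A *diagram* is a finite set of equations with distinct left-hand sides. It has one *root* $\star=w$, some *calls* $z=x\,w$, and some *copies* $y=m\triangleright w$. Here $m$ is a positive integer, called a *fork*. The component $w$ is a variable, a fork, or an abstraction taken up to renaming and swaps of lets. The variables on left-hand sides are *local*, and an *isomorphism* $\cong$ is a renaming of local variables.

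The diagram $\mathcal D(a)$ consists of the outer calls of $a$ and of $\star=w$, where $w$ is the returned value. Any two orderings of a set of calls that respect dependencies differ by swaps of independent lets. Hence $\mathcal D(a)\cong\mathcal D(b)$ implies $a\approx b$.

To *unfold* a diagram with a new fork $m$, choose a component of the form
$$\lambda y.\,\mathsf{let}\ z_1=x_1w_1\ \mathsf{in}\cdots\mathsf{let}\ z_r=x_rw_r\ \mathsf{in}\ w.$$
Replace it by $m$, and add $m$ instances of the *block* $\{y=m\triangleright w,\ z_1=x_1w_1,\dots,z_r=x_rw_r\}$, each with fresh $y,z_1,\dots,z_r$. A sequence of unfoldings is *complete* if no abstraction remains.

**Lemma 7.3 (Transfer).** *Every complete unfolding $\mathcal E$ of $\mathcal D(a)$ is isomorphic to a complete unfolding of $\mathcal D(b)$.*

*Proof.* Temporarily add ground linear types $\alpha_1,\alpha_2,\dots$. Then $\mathcal E$ gives a derivation for $a$: an abstraction unfolded with $m$ gets $m$ copies, and the $i$-th use of a variable as a value gets type $[\alpha_i]$. Let $J$ be its conclusion.

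By Lemma 7.2, $\mathcal E$ can be read back from $J$. Negative multi type nodes are variables, negative arrows are calls, and positive arrows are copies. A positive multi type node of depth below $D$ is a fork, named by its cardinality. Any other positive multi type node is some $[\alpha_i]$, and denotes the variable whose type contains the other occurrence of $\alpha_i$.

We claim that $J$ is derivable for $b$. Let $R$ bound the cardinalities of the multi types in $J$, and substitute $L_i:=\underline{R+i}\multimap\underline0$ for each $\alpha_i$. This gives a typing of $a$ without ground types, in which each $L_i$ occurs exactly twice, once with each polarity. By hypothesis it has a derivation $\pi$ for $b$.

The positive occurrence of $L_i$ has depth at least $D$, so it is not the arrow of a rule $\lambda$ of $\pi$. It therefore lies in a copy of the type of an axiom, as in Lemma 7.2(4), and the opposite copy contains the negative occurrence. Hence $L_i$ is the arrow of no rule $\lambda$ or $@$ of $\pi$. Replacing each $L_i$ by $\alpha_i$ throughout $\pi$ then gives a correct derivation of $J$, which proves the claim.

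In this derivation, by Lemma 7.2(1), distinct instances of abstractions get distinct forks of $\mathcal E$ as their numbers of copies. Distinct uses of variables as values get distinct types $[\alpha_i]$. So the derivation comes from a complete unfolding of $\mathcal D(b)$. Reading it back from $J$ shows that it is isomorphic to $\mathcal E$. ∎

**Lemma 7.4 (Cancellation).** *Let $\mathcal D$ and $\mathcal D'$ have fewer than $m$ symbols each. If unfolding each of them once with the fork $m$ gives isomorphic diagrams, then $\mathcal D\cong\mathcal D'$.*

*Proof.* After renaming, both unfoldings give the same diagram $\mathcal E$. It consists of a remainder $\mathcal S$ of $\mathcal D$ and $m$ instances of a block $\mathcal B$. It also consists of a remainder $\mathcal S'$ of $\mathcal D'$ and $m$ instances of a block $\mathcal B'$.

A local variable occurs at least $m$ times in $\mathcal E$ exactly when it is free in the unfolded abstraction. So these variables are the same for both decompositions. We treat them as constants, like forks and free variables.

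Link two equations if they share one of the remaining local variables. In either decomposition, every connected component lies within the remainder or within one instance of the block. Counting the components of a given isomorphism type yields $s+m\beta=s'+m\beta'$, where $s,s',\beta,\beta'$ are their numbers in $\mathcal S,\mathcal S',\mathcal B,\mathcal B'$. Since $s,s'<m$, we get $s=s'$ and $\beta=\beta'$.

Thus $\mathcal S\cong\mathcal S'$ and $\mathcal B\cong\mathcal B'$, with constants fixed. The second isomorphism says that the two unfolded abstractions are equal up to renaming and swaps of lets. Putting them back at the unique occurrence of $m$ in $\mathcal S$ and $\mathcal S'$ gives $\mathcal D\cong\mathcal D'$. ∎

*Proof of Theorem 7.1.* Let $K\ge2$ exceed the numbers of symbols of $\mathcal D(a)$, of $\mathcal D(b)$, and of the blocks of all their abstractions. Set
$$m_j:=K(1+m_1+\dots+m_{j-1}).$$
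After unfoldings with $m_1,\dots,m_{j-1}$, either diagram has fewer than $m_j$ symbols. Moreover, a sum $d_0+\sum_jd_jm_j$ with $0\le d_j<K$ determines its digits $d_j$.

The *height* of an abstraction is the maximal nesting of abstractions in its body. Unfold $\mathcal D(a)$ with $m_1,m_2,\dots$, always choosing an abstraction of maximal height. As $a$ is total, this ends in a complete unfolding $\mathcal E$, say after $n$ steps. By Lemma 7.3, $\mathcal E$ is also a complete unfolding of $\mathcal D(b)$, possibly in another order. Let $h_a(j)$ and $h_b(j)$ be the heights of the abstractions replaced by $m_j$ on the two sides.

We show that $h_a=h_b$. On either side, the number of forks with height in a set $I$ is $d_0+\sum_jd_jm_j$. Here $d_0$ counts the outermost abstractions of the term with height in $I$, and $d_j$ counts those of the body of the abstraction replaced by $m_j$. Taking $I=\mathbb N$, the two bodies associated with $m_j$ have equally many outermost abstractions.

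Suppose inductively that the same forks have height below $h$ on both sides. Taking $I=[0,h)$, the two bodies also have equally many outermost abstractions of height below $h$. So all of them have height below $h$ on one side exactly when this holds on the other. That is, $h_a(j)\le h$ if and only if $h_b(j)\le h$, which completes the induction.

On the side of $b$, a fork enclosing another one has greater height, and hence smaller index. So $\mathcal D(b)$ too can be unfolded to $\mathcal E$ in the order $m_1,\dots,m_n$. Applying Lemma 7.4 for $j=n,\dots,1$ gives $\mathcal D(a)\cong\mathcal D(b)$, whence $a\approx b$. Computing long forms and testing this isomorphism is a decision procedure. ∎

## 8 Back to Call-by-Name: Positional Injectivity

Consider the simply typed λ-calculus over one ground type $o$, with a constant $\bot:o$. Its *finite Böhm trees* are the $\beta$-normal $\eta$-long terms. In the CbN relational model, $o$ is a singleton, $\sigma\to\tau$ is $\mathcal M_{fin}(\sigma)\times\tau$, and $\bot$ denotes the empty set. Calls can be redistributed here as well, but no equation results.

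**Theorem 8.1 (CbN injectivity).** *Two finite Böhm trees with the same type and the same relational interpretation are equal.*

We first reduce to first-order trees, following an idea of Statman [Sta82], written in the style of normalization by evaluation [BS91]. We then recover a tree as the optimum of a weight function on its interpretation, in the spirit of weighted relational models [LMMP13].

**Lemma 8.2 (First-order codes).** *If $t\ne u$ are closed finite Böhm trees of the same type, then some context sends them, up to $\beta$, to distinct trees built from $\bot$ and first-order variables.*

*Proof.* Let $k$ exceed the number of abstractions in each term. Take variables $n_1,\dots,n_k:o$, $\mathsf{app}:o^2\to o$, and $\mathsf{lam}:o^k\to o$. Define $\uparrow_os:=s$ and $\downarrow_os:=s$, and
$$\uparrow_{\sigma\to\tau}s:=\lambda x.\uparrow_\tau\mathsf{app}(s,\downarrow_\sigma x),\qquad
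\downarrow_{\sigma\to\tau}s:=\mathsf{lam}\big(\downarrow_\tau(s\,(\uparrow_\sigma n_1)),\dots,\downarrow_\tau(s\,(\uparrow_\sigma n_k))\big).$$
For $\rho$ mapping variables to $\{1,\dots,k\}$, define $\mathrm{code}_\rho(\bot):=\bot$ and
$$\begin{aligned}
\mathrm{code}_\rho(\lambda x.s)&:=\mathsf{lam}\big(\mathrm{code}_{\rho[x\mapsto1]}(s),\dots,\mathrm{code}_{\rho[x\mapsto k]}(s)\big),\\
\mathrm{code}_\rho(x\,s_1\cdots s_r)&:=\mathsf{app}\big(\cdots\mathsf{app}(n_{\rho(x)},\mathrm{code}_\rho(s_1))\cdots,\mathrm{code}_\rho(s_r)\big).
\end{aligned}$$
By induction on $s$, substituting $\uparrow n_{\rho(x)}$ for each free $x$ and applying $\downarrow$ gives a term that is $\beta$-equal to $\mathrm{code}_\rho(s)$. Each of $t$ and $u$ is recovered from its code by following, at every $\mathsf{lam}$, the first index not yet used on the branch. So the context $\downarrow\langle\cdot\rangle$ separates them. ∎

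*Proof of Theorem 8.1.* We may assume the terms closed. The interpretation is compositional and invariant under $\beta$, so by Lemma 8.2 it suffices to treat trees over a finite first-order signature.

A point of $o^r\to o$ is a tuple of $r$ natural numbers. So the interpretation of a tree is a set of multisets of tuples $(g,n_1,\dots,n_r)$, given by
$$\llbracket\bot\rrbracket=\emptyset,\qquad\llbracket g(T_1,\dots,T_r)\rrbracket=\bigcup_{n_1,\dots,n_r\in\mathbb N}\Big([(g,n_1,\dots,n_r)]+\sum_in_i\llbracket T_i\rrbracket\Big).$$
Only $\bot$ has an empty interpretation.

Give the symbols distinct numbers $j(g)\in\mathbb N$, and let $R$ exceed these numbers and all arities. Put $F_i(h):=2^{(h+1)R+i}$, and number trees by
$$\#\bot:=0,\qquad\#g(T_1,\dots,T_r):=2^{j(g)}+\sum_{i=1}^rF_i(\#T_i).$$
This numbering is injective, by uniqueness of binary expansions.

Let $\psi_i(n):=\max_{h\in\mathbb N}(nh-F_i(h))$, which is finite. Since $F_i$ is increasing, $-\psi_i(0)=F_i(0)$. Moreover,
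$$\max_{n\in\mathbb N}\big(nh-\psi_i(n)\big)=F_i(h)\qquad\text{for all }h\in\mathbb N.$$
Indeed, $\le$ holds by definition of $\psi_i$, and by convexity of $F_i$ equality is reached at $n=F_i(h+1)-F_i(h)$.

Give $(g,n_1,\dots,n_r)$ the weight $2^{j(g)}-\sum_i\psi_i(n_i)$, and extend weights additively to multisets. We claim that, for $T\ne\bot$, the maximal weight of an element of $\llbracket T\rrbracket$ is $\#T$.

The proof is by induction on $T=g(T_1,\dots,T_r)$, maximizing over each argument separately. If $T_i=\bot$, then $n_i$ must be 0, and the argument contributes $-\psi_i(0)=F_i(\#\bot)$. Otherwise, by the i.h., it contributes $\max_n(n\cdot\#T_i-\psi_i(n))=F_i(\#T_i)$. This proves the claim. So $\llbracket T\rrbracket$ determines $\#T$, and hence $T$. ∎

**Innocent Strategies.** We use the terminology of [BC21]. An innocent strategy is *finite* if it has finitely many P-views. Its *positions* are its well-opened plays with the temporal order forgotten. As recalled in [BC21, Sect. 2], taking positions is a functor to the relational model that preserves the interpretation of simply typed terms, with $o$ a singleton.

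**Corollary 8.3 (Positional injectivity).** *Two finite innocent strategies on the same arena, total or not, are equal if they have the same positions.*

*Proof.* Every arena is a product of well-opened ones, so we may assume it well-opened. The two strategies use finitely many moves, which lie in a finite subtree of the arena. This subtree is the arena of a simple type, and the two P-view forests are finite Böhm trees of that type.

Each such tree is a pure term with $\bot$ substituted for a variable of type $o$, and the strategy for $\bot$ has no positions. By functoriality, the positions of each strategy form the relational interpretation of its tree. Theorem 8.1 applies. ∎

## 9 Conclusions

Ehrhard's model behaves as expected on total finite normal forms, where it validates exactly commuting lets and $\eta_v$. Once $\bot$ is allowed, its theory encodes Hilbert's tenth problem. Any Böhm tree semantics has to account for these partial terms, so no effective comparison of trees describes the model. This does not prevent enf and net bisimilarities from being merged, but it shows that their join is strictly finer than type equivalence. The comparison with simply typed CbN points to the cause of the extra equations: CbV normal forms are graphs of unordered calls with shared results, whereas CbN ones are trees.

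**Future Work.** Our reductions count copies exactly, so they say nothing about idempotent intersection types or Scott models of CbV. It would also be useful to know which infinite normal forms satisfy a separation theorem like Theorem 7.1.

## References

- [AG22] B. Accattoli and G. Guerrieri. The theory of call-by-value solvability. *PACMPL* 6 (ICFP), 2022.
- [ALF23] B. Accattoli, A. Lancelot, and C. Faggian. Normal form bisimulations by value. arXiv:2303.08161, 2023.
- [AP12] B. Accattoli and L. Paolini. Call-by-value solvability, revisited. FLOPS 2012.
- [BC21] L. Blondeau-Patissier and P. Clairambault. Positional injectivity for innocent strategies. FSCD 2021. arXiv:2105.02485.
- [BMR18] F. Breuvart, G. Manzonetto, and D. Ruoppolo. Relational graph models at work. *LMCS*, 2018. arXiv:1703.10382.
- [BS91] U. Berger and H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. LICS 1991.
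- [dC16] D. de Carvalho. The relational model is injective for multiplicative exponential linear logic. CSL 2016. arXiv:1502.02404.
- [dC18] D. de Carvalho. Taylor expansion in linear logic is invertible. *LMCS*, 2018. arXiv:1712.05505.
- [Ehr12] T. Ehrhard. Collapsing non-idempotent intersection types. CSL 2012.
- [IR95] Y. Ioannidis and R. Ramakrishnan. Containment of conjunctive queries: beyond relations as sets. *ACM TODS* 20, 1995.
- [JSSY95] T. Jiang, A. Salomaa, K. Salomaa, and S. Yu. Decision problems for patterns. *JCSS* 50, 1995.
- [KLT23] V. Koutavas, Y.-Y. Lin, and N. Tzevelekos. Fully abstract normal form bisimulation for call-by-value PCF. LICS 2023. arXiv:2310.01069.
- [KMP20] Kerinec, Manzonetto, and Pagani. Revisiting call-by-value Böhm trees in light of their Taylor expansion. *LMCS* 16(3), 2020. arXiv:1809.02659.
- [Kro94] D. Krob. The equality problem for rational series with multiplicities in the tropical semiring is undecidable. *IJAC* 4, 1994.
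- [Las05] S. B. Lassen. Eager normal form bisimulation. LICS 2005.
- [LMMP13] J. Laird, G. Manzonetto, G. McCusker, and M. Pagani. Weighted relational models of typed lambda-calculi. LICS 2013.
- [LMMV26] A. Lancelot, G. Manzonetto, G. McCusker, and G. Vanoni. Interaction improvement. arXiv:2601.01638, 2026.
- [Mat93] Y. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
- [Sta82] R. Statman. Completeness, invariance and λ-definability. *JSL* 47, 1982.
- [TO16] T. Tsukada and C.-H. L. Ong. Plays as resource terms via non-idempotent intersection types. LICS 2016.
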